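\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Reelle}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rank}{Rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}

\title[Null-controllability of quadratic equations]{Quadratic differential equations: an algebraic characterization of null-controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the accretive quadratic operators on $\R^n$ whose evolution equation is null-controllable from every periodic open set. The answer is a finite algebraic condition on the Hamilton map. No assumption is made on the singular space, so the equation may be dissipative, dispersive, or a mixture of both. When the principal symbol is sectorial, the same condition characterizes null-controllability from all equidistributed sets, which need not be periodic and may move arbitrarily in time. When the principal symbol is real, it characterizes null-controllability from all thick sets.
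\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic operators and singular spaces}
Throughout, $q:\R^n_x\times\R^n_\xi\to\mathbb C$ is a quadratic form with $\Reelle q\ge0$. Its Weyl quantization $q^w$ generates a contraction semigroup $(e^{-tq^w})_{t\geq0}$ on $L^2(\R^n)$, which also acts on the Schwartz space \cite{Ho}. The Hamilton map $F$ is defined by $q(X,Y)=\sigma(X,FY)$, where $\sigma((x,\xi),(y,\eta))=\langle\xi,y\rangle-\langle x,\eta\rangle$. We write $G=\Imag F$. The singular space of Hitrik and Pravda-Starov \cite{HP} is the $G$-invariant subspace
$$S=\big\{X\in\R^{2n}:\Reelle q(G^jX)=0,\ 0\le j\le 2n-1\big\},$$
and $k_0$ is the smallest integer such that the indices $j\le k_0$ already define $S$.

We use two results of Alphonse and Bernier. By \cite[Theorem 2.6]{AB1}, there are $C,t_0>0$ such that, for every real linear form $\ell$ vanishing on $S$,
\begin{equation}\label{smoothing}
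\|(\ell^w)^je^{-tq^w}u\|\le C^j\|\ell\|^j\,t^{-(k_0+\frac12)j}\sqrt{j!}\,\|u\|,\qquad j\ge1,\quad 0<t<t_0.
\end{equation}
By \cite[Theorem 2.1]{AB1}, $e^{-tq^w}=e^{-ta_t^w}U_t$ with $a_t$ a non-negative quadratic form and $U_t$ unitary. In particular, $e^{-tq^w}$ is injective.

\subsection{Null-controllability of quadratic equations}
The equation
\begin{equation}\label{control}
\partial_tf+q^wf=\mathbf 1_{\omega(t)}h,\qquad f(0)=f_0,
\end{equation}
is \emph{null-controllable in time $T$} if for every $f_0\in L^2(\R^n)$ some $h\in L^2((0,T)\times\R^n)$ gives $f(T)=0$. The control support is either a fixed set, or a \emph{moving support}, meaning that $\{(t,x):x\in\omega(t)\}$ is measurable.

\begin{dfn}
A measurable set $\omega\subset\R^n$ is \emph{thick} if there are $R,\gamma>0$ such that every ball of radius $R$ meets $\omega$ in measure at least $\gamma$. It is \emph{equidistributed} if there are $R,r>0$ such that every ball of radius $R$ contains a ball of radius $r$ included in $\omega$. A moving support is thick or equidistributed if all the sets $\omega(t)$ are so, with the same constants. A \emph{periodic open set} is a non-empty open set invariant under a lattice of full rank.
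\end{dfn}

Periodic open sets are equidistributed, and equidistributed sets are thick.

Thickness characterizes the control sets of the heat equation \cite{EV,WWZZ}. It is sufficient for \eqref{control} when $S=\{0\}$, for fixed supports \cite{BJP} and for moving ones \cite{BEP}. Alphonse \cite{A} asked which singular spaces allow null-controllability from thick sets. He treated the case where $S\subset\R^n\times\{0\}$ is a coordinate subspace contained in $\ker G$, and \eqref{smoothing} later made the last two restrictions unnecessary. The magnetic heat equation is treated in \cite{PT}. In all these cases the semigroup is smoothing in every space variable.

At the other extreme, the free Schr\"odinger equation has $S=\R^{2n}$. It is controllable from periodic open sets, by reduction to the torus \cite{W,T}, and from thick sets when $n=1$ \cite{HWW,MP}. Sufficient conditions for non-periodic sets in higher dimension are given in \cite{GK,LY}. As far as we know, no published criterion covers both types of equations or the cases in between.

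\subsection{Main results}
We introduce the condition
\begin{equation}\label{C1}\tag{C1}
\forall\xi\in\R^n\setminus\{0\},\ \exists j\in\{0,\dots,2n-1\},\qquad q\big(G^j(0,\xi)\big)\ne0.
\end{equation}
It involves the whole symbol, whereas $S$ is defined by $\Reelle q$. Our first result holds for every accretive quadratic operator.

\begin{thm}\label{T1}
If \eqref{C1} holds, then \eqref{control} is null-controllable from every periodic open set in every time $T>0$. If \eqref{C1} fails, there is a periodic open set from which \eqref{control} is not null-controllable in any time.
\end{thm}

The frequencies that escape the dissipation form the subspace
$$N=\{\xi\in\R^n:(0,\xi)\in S\}.$$
To remove periodicity, we assume that
\begin{equation}\label{C2}\tag{C2}
\forall\xi\in N,\qquad q(0,\xi)=0\ \Longrightarrow\ \nabla_\xi q(0,\xi)=0.
\end{equation}
This holds whenever the principal symbol $q(0,\cdot)$ takes its values in a sector of opening less than $\pi$.

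\begin{thm}\label{T2}
Assume \eqref{C2}. Then \eqref{control} is null-controllable from every equidistributed moving support in every time $T>0$ if and only if \eqref{C1} holds.
\end{thm}

Example \ref{cone} shows that \eqref{C2} cannot be removed, even for fixed sets.

\begin{thm}\label{T3}
If $N=\{0\}$, then \eqref{control} is null-controllable from every thick moving support in every time $T>0$. If $q(0,\cdot)$ is real-valued, the condition $N=\{0\}$ is equivalent to \eqref{C1}, and is therefore necessary for null-controllability from all thick sets.
\end{thm}

Theorem \ref{T3} answers the question of \cite{A} for operators with a real principal symbol. It is the easiest of the three, and the condition $N=\{0\}$ already appears in the study of local smoothing \cite{AB2}. We do not decide whether all \emph{measurable} thick sets are control sets when \eqref{C1} and \eqref{C2} hold and $N\ne\{0\}$. That question includes the free Schr\"odinger equation in dimension $n\ge2$.

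\begin{ex}
Both conditions hold for the heat--Schr\"odinger symbol $\xi_1^2+i\xi_2^2$, for the degenerate Schr\"odinger symbol $i(\xi_2^2+x_2\xi_1)$, and for every $q$ with $q(0,\xi)=i|\xi|^2$. The particular case $q=i|\xi|^2$ of Theorem \ref{T2} answers Question 1 of \cite{GK}.
\end{ex}

\begin{ex}
The symbol $i(\xi_1^2-\xi_2^2)$ violates \eqref{C1} at $\xi=(1,1)$. The symbol $i(\xi_1^2-\xi_2^2+x_1^2+x_2^2)$ satisfies \eqref{C1}. A potential can thus create controllability from periodic open sets.
\end{ex}

By the Hilbert Uniqueness Method, null-controllability is equivalent to final-state observability for $\overline q$ and the time-reversed support. Our hypotheses are invariant under these two changes. We therefore prove the positive statements in the form
\begin{equation}\label{obs}
\|e^{-Tq^w}u\|^2\le C\exp(CT^{-\kappa})\int_0^T\|e^{-tq^w}u\|^2_{L^2(\omega(t))}\,dt,\qquad T>0.
\end{equation}
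In Theorem \ref{T3} we obtain $\kappa=2k_0+1$. In Theorems \ref{T1} and \ref{T2}, we do not try to optimize $\kappa$.

The proof separates dispersion from dissipation. We first observe the unitary group of $\Imag q$ from the control set stretched along $N^\perp$, and then use dissipation to undo the stretching. Several ingredients are adapted from earlier work. Induction on the dimension of a torus is classical for the Schr\"odinger equation, see \cite{AM}. The harmonic measure argument of Section \ref{secequi} is a quantitative version of the microlocal proof of Holmgren's theorem \cite{Sj}. Section \ref{secnull} uses the exponential weights of Davies \cite{D}, a Taylor--Remez argument in the spirit of \cite{Ko,PT}, and Miller's telescoping form \cite{Mi} of the Lebeau--Robbiano method.

\subsubsection*{Outline of the work}
Section \ref{secloc} reduces observability for unitary groups to states concentrated near one point of the phase space. Sections \ref{secper} and \ref{secequi} treat periodic and equidistributed sets for these groups. Section \ref{secnull} proves the three theorems. Section \ref{secOU} applies them to Ornstein--Uhlenbeck operators with complex coefficients. Two technical lemmas are proved in the Appendix.

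\section{Localization in the phase space}\label{secloc}

\subsection{Notation}
We write $\|\cdot\|_A$ for the norm of $L^2(A)$ and $\B_\rho$ for the open ball of radius $\rho$ centered at $0$. We decompose $x=x'+x''\in N\oplus N^\perp$, and $\B''_\rho$ denotes the ball of $N^\perp$.

Linear forms on $\R^{2n}$ are real, and $\{\ell,\ell'\}=\partial_\xi\ell\cdot\partial_x\ell'-\partial_x\ell\cdot\partial_\xi\ell'$. The phase space translations $W(z)=\exp(i\sigma(z,\cdot)^w)$ satisfy
$$W(z)^*\ell^wW(z)=\ell^w+\ell(z).$$
Thus $e^{i\ell^w}$ translates $\ell'$ by $\{\ell',\ell\}$. A \emph{commuting family} is a linear map $Y:\R^{2n}\to\R^m$ whose components have vanishing brackets. The joint functional calculus then defines
$$\PP_u(Y\in A)=\|\mathbf 1_A(Y^w)u\|^2.$$

Let $H=\Imag q$, let $\Phi_t=e^{2tG}$ be its Hamilton flow, and let $U(t)=e^{-itH^w}$. We set $Y(t)=Y\circ\Phi_t$ and $Y(t,z)=Y(\Phi_tz)$. The exact Egorov formula gives $\PP_{U(t)u}(Y\in A)=\PP_u(Y(t)\in A)$. For $\ell_\xi=\langle\xi,x\rangle$ and $X_\xi=(0,\xi)$, we have
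\begin{equation}\label{bracket}
\ell_\xi(t)=\sigma(\Phi_{-t}X_\xi,\cdot),\qquad \{\ell_\xi(s),\ell_\eta(t)\}=\sigma(X_\xi,\Phi_{s-t}X_\eta).
\end{equation}

\begin{lem}\label{algebra}
Condition \eqref{C1} fails at $\xi$ if and only if $\xi\in N$ and the forms $\ell_\xi(t)$, $t\in\R$, commute.
\end{lem}

\begin{proof}
The real parts of the numbers $q(G^jX_\xi)$ all vanish if and only if $\xi\in N$. Since $G$ is skew-symmetric for $\sigma$, we have $\sigma(X,G^{2j}X)=0$ and $\sigma(X,G^{2j+1}X)=(-1)^jH(G^jX)$. We conclude by \eqref{bracket} and the Cayley--Hamilton theorem.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lem}\label{ode}
Let $f(t)=\ell(\Phi_tz)+\mathrm{const}$. Let $J$ be a compact interval of small length $\tau$, and $J^*$ a set of $2n+1$ equally spaced points of $J$ including its endpoints. With $C$ depending only on $G$,
$$\sup_J|f|\le C\max_{J^*}|f|,\qquad \sup_J|f^{(j)}|\le C\tau^{-j}\sup_J|f|\quad(j\le2n).$$
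\end{lem}

\subsection{Gaussian states}
A \emph{Gaussian} $\psi$ is the image of $\pi^{-n/4}e^{-|x|^2/2}$ under a metaplectic operator. Set $\Gamma_\psi(\ell,\ell')=\Reelle\langle\ell^w\psi,\ell'^w\psi\rangle$ and $\Gamma_\psi(\ell)=\Gamma_\psi(\ell,\ell)$. Let $\zeta_\psi$ be a centered normal random vector of $\R^{2n}$ with covariance $\Gamma_\psi$. For a unit vector $u$, the measure
$$\mu_\psi[u]=(2\pi)^{-n}|\langle u,W(z)\psi\rangle|^2\,dz$$
is a probability measure. It is the convolution of the Wigner distribution of $u$ with the law of $\zeta_\psi$, see \cite[Chapters 1 and 4]{Fo}. We use the following standard facts.

\smallskip\noindent
\textbf{(G1)} For unit vectors $u,v$ and Borel sets $Z$, $|\langle u,v\rangle|\le\mu_\psi[u](Z)^{1/2}+\mu_\psi[v](Z^c)^{1/2}$. This follows from the Moyal identity.

\noindent
\textbf{(G2)} The law of a commuting family $Y$ under $\mu_\psi[u]$ is the convolution of $\PP_u(Y\in\cdot)$ with the law of $Y(\zeta_\psi)$.

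\noindent
\textbf{(G3)} $\PP_{W(z)\psi}(Y\in\cdot)$ is the law of $Y(z+\zeta_\psi)$. The measure $\mu_{\psi'}[W(z)\psi]$ is the law of $z+\zeta_\psi+\zeta_{\psi'}$, the two random vectors being independent.

\noindent
\textbf{(G4)} For $a,b\in\R$, the vector $e^{(a+ib)\ell^w}W(z)\psi$ is a multiple of $W(\tilde z)\psi$, where $\ell'(\tilde z)=\ell'(z)+2a\Gamma_\psi(\ell',\ell)+b\{\ell',\ell\}$ for all $\ell'$.

\smallskip
Forms that almost commute can be measured simultaneously with little noise. The precise statement is also proved in the Appendix.

\begin{lem}\label{gauss}
Let $\mathcal F$ be a set of linear forms with norms at most $M$ and brackets at most $h\le M^2$ in modulus. There is a Gaussian $\psi$ such that $\Gamma_\psi(\ell)\le nh$ for $\ell\in\mathcal F$, and $\Gamma_\psi(\ell)\le nM^2h^{-1}\|\ell\|^2$ for all $\ell$.
\end{lem}

\subsection{Localized states}
A unit vector $v$ is \emph{$K$-localized} if $\|(\ell^w)^jv\|\le K^jj^{2j}$ for all $j\ge1$ and $\|\ell\|\le1$. Markov's inequality and (G2) then give, with constants depending on $K$,
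\begin{equation}\label{tails}
\PP_v(|\ell|\ge M)\le Ce^{-c\sqrt{M/\|\ell\|}},\qquad
\mu_\psi[v](|\ell|\ge M)\le Ce^{-c\sqrt{M/\|\ell\|}}+2e^{-M^2/(8\Gamma_\psi(\ell))}.
\end{equation}
The following lemma shows that it is enough to observe the translates of such vectors. It has no error term: the only price is a small enlargement of the sets.

\begin{lem}\label{loc}
For $\varepsilon,C_0>0$ there is $K$ with the following property. Let
$$\mathcal Q(u)=\int\PP_u(Y_\theta\in A_\theta)\,dm(\theta),$$
where $m$ is a finite positive measure, the $Y_\theta$ are commuting families of norm at most $C_0$, and the $A_\theta$ are open sets, all depending measurably on $\theta$. Let $\mathcal Q^\varepsilon$ be defined in the same way with the sets $A_\theta+\B_\varepsilon$. If $\mathcal Q(W(z)v)\ge1$ for all $z\in\R^{2n}$ and all $K$-localized $v$, then $\mathcal Q^\varepsilon(u)\ge\frac12\|u\|^2$ for all $u$.
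\end{lem}

\begin{proof}
Take $\chi$ of Gevrey class $2$, compactly supported in $\B_{\varepsilon/C_0}\subset\R^{2n}$, with $\|\chi\|_{L^2}=(2\pi)^{-n}$. Set
$$v_z=\int\chi(w)W(w)W(-z)u\,dw,\qquad u_z=W(z)v_z.$$
The operator $W(z)W(w)W(-z)$ equals $e^{\pm i\sigma(z,w)}W(w)$. Plancherel's theorem in $z$ therefore gives, for every bounded operator $P$,
$$\int\|Pu_z\|^2dz=(2\pi)^{2n}\int|\chi(w)|^2\|PW(w)u\|^2dw.$$
Hence $\int\|u_z\|^2dz=\|u\|^2$ and $\int\mathcal Q(u_z)dz\le\mathcal Q^\varepsilon(u)$.

Applying $\ell^w$ to $v_z$ amounts to replacing $\chi$ by $(i\partial+\frac12\ell)\chi$, where $\partial$ is a constant vector field of length $\|\ell\|$. So if $Z$ is a product of $j$ operators chosen among the $x_a$ and $D_{x_a}$, the Gevrey bounds and the same identity give
$$\int\|Zv_z\|^2dz\le(C^jj^{2j})^2\|u\|^2.$$
There are $(2n)^j$ such products. For $K_1$ large, the function $\Theta(z)=\sum_{j\geq1}\sum_Z(K_1^jj^{2j})^{-2}\|Zv_z\|^2$ thus has integral at most $\frac12\|u\|^2$. Consequently the set where $\Theta(z)<\|u_z\|^2$ carries at least half of $\int\|u_z\|^2dz$. On this set $v_z/\|v_z\|$ is $2nK_1$-localized, so that $\mathcal Q(u_z)\ge\|u_z\|^2$.
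\end{proof}

Localized states propagate at finite speed, up to small errors.

\begin{lem}\label{speed}
Let $Y$ be a commuting family and $K,\varepsilon>0$. For all $K$-localized $v$, all Borel sets $A$, and all $s,t\in[0,1]$ with $|s-t|\le\tau$,
$$\PP_v(Y(t)\in A)\le2\,\PP_v(Y(s)\in A+\B_\varepsilon)+Ce^{-c/\sqrt\tau}.$$
\end{lem}

\begin{proof}
We may assume $\tau$ small. By Lemma \ref{gauss}, there is $\psi$ for which the components of $Y(t)$ and $Y(s)$ have variance $O(\tau)$. Let $\mu=\mu_\psi[v]$. By (G2),
\begin{align*}
\PP_v(Y(t)\in A)&\le2\mu(Y(t)\in A+\B_{\varepsilon/3}),\\
\mu(Y(s)\in A+\B_{2\varepsilon/3})&\le\PP_v(Y(s)\in A+\B_\varepsilon)+Ce^{-c/\tau}.
\end{align*}
Since $\|Y(s)-Y(t)\|\le C\tau$, \eqref{tails} gives $\mu(|Y(s)-Y(t)|\ge\varepsilon/3)\le Ce^{-c/\sqrt\tau}$.
\end{proof}

\section{Observability of the unitary group from periodic sets}\label{secper}

\begin{prop}\label{periodic}
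Assume \eqref{C1}. Let $\xi_1,\dots,\xi_m\in N$ be linearly independent, $Y=(\ell_{\xi_1},\dots,\ell_{\xi_m})$ and $0<r\le1$. There are $k,\tau_0>0$ such that for all $0<\tau\le\tau_0$, $y_0\in\R^m$ and $u\in L^2(\R^n)$,
$$\|u\|^2\le e^{\tau^{-k}}\int_0^\tau\PP_u\big(Y(t)\in y_0+\Z^m+\B_r\big)\,dt.$$
\end{prop}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. Throughout, $\tau$ is small. Set
$$\Omega_\rho=y_0+\Z^m+\B_\rho,\qquad O_\rho(u)=\int_0^\tau\PP_u(Y(t)\in\Omega_\rho)\,dt.$$

\smallskip\noindent\textbf{1.}
We first record what the induction hypothesis says about cylinders. Given $e\in\Z^m\setminus\{0\}$, choose an integer matrix $M$ with kernel $\R e$ and $M\Z^m=\Z^{m-1}$. The set $\Omega_{r/8}+\R e$ contains $M^{-1}(My_0+\Z^{m-1}+\B_{r'})$ for some $r'>0$. We apply the induction hypothesis to $MY$. For $e$ in any fixed finite set and any fixed $c_0>0$, it gives $k'$ such that
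\begin{equation}\label{cyl}
\int_I\PP_u\big(Y(t)\in\Omega_{r/8}+\R e\big)dt\ge e^{-\tau^{-k'}}\|u\|^2
\end{equation}
for every interval $I$ of length at least $c_0\tau$.

\smallskip\noindent\textbf{2.}
Let $\mathcal D$ be the span of the forms $Y_a^{(j)}(0)$, $j\ge1$. It is invariant under composition with $\Phi_t$. We claim that for $k$ large, $\lambda=\tau^{-k}$, and every $\ell\in\mathcal D$ with $\|\ell\|\le1$,
\begin{equation}\label{high}
\|u\|^2\le e^\lambda O_{r/2}(u)+4\,\PP_u(|\ell|<\lambda),\qquad u\in L^2(\R^n).
\end{equation}
By Lemma \ref{loc} with $\varepsilon=r/4$, it suffices to show that
$$\tfrac12e^\lambda O_{r/4}(w)+2\,\PP_w(|\ell|<\lambda-1)\ge1$$
when $w=W(z)v$ and $v$ is $K$-localized. If $|\ell(z)|\le\lambda/2$, this follows from \eqref{tails}.

Suppose that $|\ell(z)|>\lambda/2$. We show that $w$ moves fast enough to sweep out a cylinder. Let $\vartheta$ be a value of $\dot Y(\cdot,z)$ of maximal length on $[0,\tau]$. Lemma \ref{ode} gives $|\vartheta|\ge c\tau^{2n}\lambda$. By Dirichlet's approximation theorem, there are $L=L(m,r)$, $s_0\in[1,L]$ and $e\in\Z^m$ such that
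$$\big|s_0\vartheta/|\vartheta|-e\big|\le r/100.$$
In particular $0<|e|\le L+1$. By Lemma \ref{ode} again, there is an interval of length $2c_0\tau$ in $[0,\tau]$ on which $|\dot Y(\cdot,z)-\vartheta|\le r|\vartheta|/(100L)$. Let $I$ be its first half. For $t\in I$ and $a\in[0,1]$, the time $t_a=t+as_0/|\vartheta|$ stays in this interval, and
$$|Y(t_a,z)-Y(t,z)-ae|\le r/50.$$
The cylinder $\Omega_{r/8}+\R e$ is covered by a bounded number of sets $\Omega_{r/7}-ae$ with $a\in[0,1]$. Lemma \ref{speed}, applied to $v$, yields
$$\PP_w(Y(t)\in\Omega_{r/7}-ae)\le2\,\PP_w(Y(t_a)\in\Omega_{r/4})+Ce^{-c\sqrt{|\vartheta|}}.$$
Summing over $a$, integrating over $I$ and using \eqref{cyl}, we get
$$e^{-\tau^{-k'}}\le CO_{r/4}(w)+Ce^{-c\sqrt{|\vartheta|}}.$$
For $k>2n+2k'$ this implies $O_{r/4}(w)\ge2e^{-\lambda}$, which proves \eqref{high}.

\smallskip\noindent\textbf{3.}
Let $j_1=\lceil\lambda^2\rceil$. Suppose, for a contradiction, that $\|u\|=1$ and $O_r(u)\le e^{-\lambda}9^{-j_1}$. We show that $u$ is almost analytic with respect to every $\ell\in\mathcal D$ with $\|\ell\|\le1$.

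Fix $\varepsilon\in(0,\frac13]$ such that $\varepsilon\|Y(t)\|\le r/2$ on $[0,1]$. For $0\le s\le\varepsilon$ and an integer $j$ with $\lambda\le j\le j_1$, let $f=\sin^j(s\ell^w/j)u$. This is a combination of vectors $e^{is'\ell^w}u$, $|s'|\le\varepsilon$, whose coefficients have total modulus $1$. Hence $O_{r/2}(f)\le O_r(u)$. Moreover $\PP_f(|\ell|<\lambda)\le9^{-j}$. So \eqref{high} gives $\|f\|^2\le5\cdot9^{-j}$.

When $|y|\ge\pi j/\varepsilon$, the mean of $\sin^{2j}(sy/j)$ over $s\in[0,\varepsilon]$ is at least $c/\sqrt j$. Therefore $\PP_u(|\ell|\ge\pi j/\varepsilon)\le C4^{-j}$. With $u_\ell=\mathbf 1_{\{|\ell^w|<\pi j_1/\varepsilon\}}u$ and $b=\varepsilon/10$, we obtain
\begin{equation}\label{analytic}
\|u-u_\ell\|\le C2^{-j_1},\qquad\|e^{b|\ell^w|}u_\ell\|\le e^{C\lambda}.
\end{equation}

\smallskip\noindent\textbf{4.}
The map $\ell\in\mathcal D\mapsto\{\ell,Y\}\in\R^m$ is onto. Otherwise some $\ell_\xi$ with $\xi\in N\setminus\{0\}$ in the span of the $\xi_a$ would commute with all its time derivatives, contrary to Lemma \ref{algebra}. We may thus choose $\ell\in\mathcal D$ with $\{\ell,Y\}=\alpha e_1$, $\alpha>0$, and $\|\ell(t)\|\le1$ on $[0,1]$.

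Fix $t\in[0,\tau]$, and set $p(t)=\PP_u(Y(t)\in\Omega_r)$ and
$$g(s)=\mathbf 1_{\Omega_{r/2}}(Y(t)^w)\,e^{is\ell(t)^w}u_{\ell(t)}.$$
By \eqref{analytic}, $g$ is holomorphic and bounded by $e^{C\lambda}$ in the strip $|\Imag s|<b$. For real $s$, the norm $\|g(s)\|$ differs from $\PP_u(Y(t)\in\Omega_{r/2}+s\alpha e_1)^{1/2}$ by at most $C2^{-j_1}$. So $\|g(s)\|\le p(t)^{1/2}+C2^{-j_1}$ on the segment $|s|\le r/(2\alpha)$. The two-constants theorem propagates this bound to $0\le s\le1/\alpha$ with a fixed exponent $\theta\in(0,1)$. Covering the cylinder by finitely many translates, we get
$$\PP_u\big(Y(t)\in\Omega_{r/8}+\R e_1\big)\le e^{C\lambda}\big(p(t)+4^{-j_1}\big)^\theta.$$
By H\"older's inequality, the integral of the left-hand side over $[0,\tau]$ is at most $e^{C\lambda-\theta\lambda^2}$. This contradicts \eqref{cyl}. Hence $O_r(u)\ge e^{-\lambda}9^{-j_1}\|u\|^2$ for all $u$, and the proposition holds with the exponent $2k+1$.
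\end{proof}

\section{Observability of the unitary group from equidistributed sets}\label{secequi}

In this section we assume \eqref{C1} and \eqref{C2}. We show that a localized state which is very small on one ball for a positive proportion of times must be small everywhere. The ball is enlarged along one layer of a flag of subspaces at a time.

\subsection{A flag of subspaces}
Write $H=\frac12\langle Q_2\xi,\xi\rangle-\langle Bx,\xi\rangle+H(x,0)$, so that $2G(0,\xi)=(Q_2\xi,B^T\xi)$. Define
$$N_j=\{\xi\in N:Q_2(B^T)^i\xi=0\text{ for all }0\le i<j\}.$$

\begin{lem}\label{flag}
We have $N_0=N$ and $N_n=\{0\}$. If $N_j\ne N_{j+1}$, there is a basis $(\xi_a)$ of $N_j$, ending with a basis of $N_{j+1}$, such that $Y=(\ell_{\xi_a})_a$ satisfies
\begin{equation}\label{layer}
\{Y_a(s),Y_b(t)\}=\pm(s-t)^d\,\Pi_{ab}+O(|s-t|^{d+1}).
\end{equation}
Here $d=2j+1$, and $\Pi$ is the diagonal matrix with $\Pi_{aa}=1$ if $\xi_a\notin N_{j+1}$ and $\Pi_{aa}=0$ otherwise.
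\end{lem}

\begin{proof}
By \eqref{C2}, every $\xi\in N$ with $\langle Q_2\xi,\xi\rangle=0$ satisfies $Q_2\xi=0$. In particular, $Q_2$ is semidefinite on $N$. For $\xi\in N_j$ and $i\le j$, we have $(2G)^iX_\xi=(0,(B^T)^i\xi)\in S$, so $(B^T)^j\xi\in N$. By skew-symmetry of $G$, for $\xi,\eta\in N_j$,
$$\sigma(X_\xi,(2G)^iX_\eta)=\begin{cases}0&\text{if }i\le2j,\\(-1)^j\langle Q_2(B^T)^j\xi,(B^T)^j\eta\rangle&\text{if }i=2j+1.\end{cases}$$
The last form is semidefinite on $N_j$, with kernel $N_{j+1}$. Now \eqref{layer} follows from \eqref{bracket}. Finally, if $\xi\in N_n$, then $\xi\in N_j$ for all $j$ by the Cayley--Hamilton theorem. The forms $\ell_\xi(t)$ then commute, and $\xi=0$ by Lemma \ref{algebra}.
\end{proof}

\subsection{Propagation along one layer}
Let $Y$ be as in Lemma \ref{flag}. We write $Y=(y,y')$, where $y'$ collects the components coming from $N_{j+1}$.

\begin{prop}\label{onelayer}
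Let $K,\delta>0$ and $0<r\le1$. There are $\kappa,D_0>1$ with the following property. Let $D\ge D_0$, let $v$ be $K$-localized, and let $I\subset[0,1]$ be a compact interval with $\frac12D^{-5}\le|I|\le D^{-5}$. If
$$E=\big\{t\in I:\PP_v(|Y(t)|<r)\le e^{-D^\kappa}\big\}$$
has measure at least $\delta|I|$, then $\PP_v(|y'(t)|<r/8)\le e^{-D^{1/3}}$ for all $t\in I$. When $N_{j+1}=\{0\}$, the left-hand side is understood to be $1$.
\end{prop}

\begin{proof}
We choose successively a small $\beta$, a small $\eta$ with $1/\eta\in\mathbb N$, and large $\kappa$ and $D_0$. The constants $c,C$ do not depend on these parameters.

For a compact interval $J\subset I$, write $\tau=|J|$ and $h=\tau^d$. By \eqref{layer}, the components of $y(t)$ and of $\tau^{-1/2}y'(t)$, $t\in J$, have brackets $O(h)$. Lemma \ref{gauss} gives a Gaussian $\psi_J$, whose covariance $\Gamma_J$ satisfies
\begin{equation}\label{var}
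\Gamma_J(y_a(t))\le Ch,\qquad\Gamma_J(y'_a(t))\le Ch\tau\quad(t\in J),\qquad\Gamma_J(\ell)\le C\tau^{-d-1}\|\ell\|^2.
\end{equation}
We write $\mu_J=\mu_{\psi_J}$ and $\zeta_J=\zeta_{\psi_J}$. By Lemma \ref{ode},
\begin{equation}\label{noise}
\PP\Big(\sup_J|y(\cdot,\zeta_J)|>M\Big)\le Ce^{-cM^2/h},\qquad
\PP\Big(\sup_J|y'(\cdot,\zeta_J)|>M\Big)\le Ce^{-cM^2/(h\tau)}.
\end{equation}

Let $\rho_i=(1+\beta)^ir/4$, and let $i_*$ be the first index with $\rho_{i_*}\ge D$. Let $r_i=r/2-i/D$. As $i_*$ is logarithmic in $D$, we have $r_i\ge r/3$ for $i\le i_*$. Let $Z_i(J)$ be the set of points $z$ such that
$$|y(t,z)|\le\rho_i,\quad|y(t,z)-y(s,z)|\le\beta\rho_i,\quad|y'(t,z)|\le r_i\qquad\text{for all }s,t\in J.$$
We call $J$ \emph{$i$-good} if
$$\mu_J[v](Z_i(J))\le\exp(-\beta^3\rho_i^2/h).$$

If $J$ meets $E$ and $h\ge D^{-\kappa}$, then $J$ is $0$-good. Indeed $|Y(t)|\le3r/4$ on $Z_0(J)$, so (G2) gives $\mu_J[v](Z_0(J))\le e^{-D^\kappa}+Ce^{-cr^2/h}$.

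Steps 1 to 3 prove the following claim.

\smallskip\noindent
\emph{Claim. Let $i<i_*$. If $J$ contains two $i$-good intervals $J_1,J_2$, of lengths at most $\eta\tau$ and at distance at least $\tau/20$, then $J$ is $(i+1)$-good.}

\smallskip
We set $\rho=\rho_i$, $\rho'=(1-\beta)\rho$ and $\Lambda=\rho^2/h$. Note that $\Lambda\ge r^2/(16\tau)$ is large.

\smallskip\noindent\textbf{1.}
Let $C_1$ be a fixed constant, let $J'\in\{J_1,J_2\}$ and $t\in J'$. Suppose that $|y(\cdot,z)|\le C_1\rho$ and $|y'(\cdot,z)|\le r_i-\frac1{2D}$ on $J$. We show that $\phi=W(z)\psi_J$ satisfies
\begin{equation}\label{test}
|\langle\phi,v\rangle|\le\PP_\phi(|y(t)|\ge\rho')^{1/2}+e^{-2\Lambda}.
\end{equation}
By (G1), and since $J'$ is $i$-good,
$$|\langle\phi,v\rangle|\le e^{-\beta^3\Lambda/(2\eta)}+\mu_{J'}[\phi](Z_i(J')^c)^{1/2}.$$
By (G3), $\mu_{J'}[\phi]$ is the law of $\hat z=z+\zeta_J+\zeta_{J'}$. Recall that $\tau\le D^{-5}$ and $\rho\le D$. By \eqref{noise}, outside an event of probability $Ce^{-c\Lambda/\sqrt\eta}$, we have
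$$\sup_J|y(\cdot,\zeta_J)|\le\eta^{-\frac14}\rho,\qquad\sup_{J'}|y(\cdot,\zeta_{J'})|\le\eta^{\frac14}\rho,\qquad\sup_{J'}|y'(\cdot,\zeta_J+\zeta_{J'})|\le\tfrac1{2D}.$$
Lemma \ref{ode} then shows that, on $J'$, the curve $y(\cdot,\hat z)$ stays at distance at most
$$C\eta(C_1+\eta^{-1/4})\rho+\eta^{1/4}\rho\le\beta\rho/2$$
from $y(t,z+\zeta_J)$. So $\hat z\in Z_i(J')$ as soon as $|y(t,z+\zeta_J)|<\rho'$. By (G3), this proves \eqref{test} for $\eta$ small.

\smallskip\noindent\textbf{2.}
We now prove that
\begin{equation}\label{point}
|\langle W(z)\psi_J,v\rangle|\le Ce^{-c\beta^2\Lambda},\qquad z\in Z_{i+1}(J).
\end{equation}
Fix $t\in J_1$ and $s\in J_2$, and let $\phi=W(z)\psi_J$. In the state $\phi$, the law of $y(t)$ is normal, with mean $\bar y=y(t,z)$ and covariance $O(h)$. We denote its expectation by $\mathbb E$. If $|\bar y|\le(1-2\beta)\rho$, then \eqref{point} follows directly from \eqref{test}.

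Otherwise, let $\nu=\bar y/|\bar y|$, so that $|\bar y-\rho'\nu|\le2\beta\rho$. Let $\ell=\langle\nu,y(t)\rangle$, and consider the entire function
$$f(a+ib)=\big\langle e^{(a+ib)\rho(\ell^w-\rho')/h}\phi,\,v\big\rangle,$$
the inner product being linear in its first argument. That argument has norm
$$m(a)=\big(\mathbb E\,e^{2a\rho(\ell-\rho')/h}\big)^{1/2}\le e^{(2\beta|a|+Ca^2)\Lambda}.$$
By (G4), it is a multiple of $W(z_{a,b})\psi_J$, where
\begin{equation}\label{center}
\ell'(z_{a,b})=\ell'(z)+\frac\rho h\big(2a\Gamma_J(\ell',\ell)+b\{\ell',\ell\}\big).
\end{equation}
We work in the rectangle $\mathcal R=[-a_0,\beta]\times[-b_0,b_0]$, where $b_0=3\cdot20^d$ and $a_0>0$ is a small constant independent of $\beta$. By \eqref{layer} and \eqref{var}, passing from $z$ to $z_{a,b}$ moves $y$ by $O(\rho)$ and $y'$ by $O(\rho\sqrt\tau)=O(D^{-3/2})$, uniformly on $J$. So \eqref{test} applies to every $z_{a,b}$ with $(a,b)\in\mathcal R$.

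We first bound $f$ on all of $\mathcal R$. For $0\le a\le\beta$, we have $|f|\le m(a)\le e^{C\beta^2\Lambda}$. For $-a_0\le a\le0$, \eqref{test} at time $t$ gives
$$|f|\le\mathbb E\big[e^{2a\rho(\ell-\rho')/h}\,\mathbf 1_{\{|y|\ge\rho'\}}\big]^{1/2}+e^{-2\Lambda}m(a).$$
When $|y|\ge\rho'$, we have $2\rho'(\rho'-\langle\nu,y\rangle)\le|y-\rho'\nu|^2$. The exponent inside the expectation is therefore at most $4|a|(4\beta^2\rho^2+|y-\bar y|^2)/h$. For $a_0$ small, we conclude that
\begin{equation}\label{upper}
|f|\le Ce^{C\beta^2\Lambda}\quad\text{on }\mathcal R.
\end{equation}

Next, $f$ is much smaller on part of the side $a=\beta$. By \eqref{center} and \eqref{layer},
$$y(s,z_{\beta,b})=\rho\Big(1\pm b\Big(\frac{s-t}\tau\Big)^d\Big)\nu+O\big((\beta+\tau)\rho\big).$$
Since $\tau/20\le|s-t|\le\tau$, there is an interval of values $b\in[-b_0/2,b_0/2]$, of length at least $\frac12$, for which $|y(s,z_{\beta,b})|\le\rho/2$. For these $b$, \eqref{test} at time $s$ gives
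\begin{equation}\label{side}
|f(\beta+ib)|\le Ce^{C\beta^2\Lambda}e^{-c\Lambda}.
\end{equation}
The origin is at distance $\beta$ from the side $a=\beta$. By Hopf's lemma, the harmonic measure in $\mathcal R$ of the segment in \eqref{side}, seen from the origin, is at least $c\beta$. As $\log|f|$ is subharmonic, \eqref{upper} and \eqref{side} imply
$$\log|f(0)|\le C+(C\beta^2-c\beta)\Lambda.$$
This proves \eqref{point} for $\beta$ small.

\smallskip\noindent\textbf{3.}
We have $\Lambda\le\tau^{-d-1}$. So \eqref{tails} and \eqref{var} give $\mu_J[v](|z|>\tau^{-4d-4})\le e^{-\Lambda}$. Integrating the square of \eqref{point} over the remaining ball, we get
$$\mu_J[v](Z_{i+1}(J))\le C\tau^{-C}e^{-2c\beta^2\Lambda}+e^{-\Lambda}\le e^{-\beta^3(1+\beta)^2\Lambda}$$
for $\beta$ small and $D_0$ large. The claim is proved.

\smallskip\noindent\textbf{4.}
We now find an $i_*$-good interval. For a compact interval $I'\subset I$, let
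$$\mathfrak m(I')=\max_{J\subset I'}|E\cap J|\,|J|^{-1/2}.$$
We show by induction on $i\le i_*$ that $I'$ contains an $i$-good interval whenever
$$\mathfrak m(I')\ge(2/\sqrt\eta)^iD^{-\kappa/(2d)}.$$
Let $J$ realize the maximum. Then $J$ meets $E$ and $|J|\ge\mathfrak m(I')^2$, which settles the case $i=0$.

For the inductive step, cut $J$ into $1/\eta$ equal pieces. Call a piece heavy if it contains a fraction at least $\eta/2$ of $E\cap J$. The heavy pieces together contain at least half of $E\cap J$. By maximality, a subinterval of length $|J|/16$ contains at most a quarter of it. So two heavy pieces are at distance at least $(\frac1{16}-2\eta)|J|\ge|J|/20$. On each of them, $\mathfrak m$ is at least $\frac12\sqrt\eta\,\mathfrak m(I')$. The induction hypothesis and the claim complete the induction.

Finally, $\mathfrak m(I)\ge\delta D^{-3}$, while $(2/\sqrt\eta)^{i_*}$ is bounded by a power of $D$. For $\kappa$ large, $I$ thus contains an $i_*$-good interval $J$.

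\smallskip\noindent\textbf{5.}
Let $t_0\in J$ and $\mu=\mu_J[v]$. By (G2),
$$\PP_v(|y'(t_0)|<r/4)\le2\mu\big(|y'(t_0)|<r/4+r/100\big).$$
A point $z$ of the last set belongs to $Z_{i_*}(J)$, unless $|y(t_0,z)|>D/2$ or $\sup_J|Y(\cdot,z)-Y(t_0,z)|>r/100$. By \eqref{tails}, \eqref{var} and Lemma \ref{ode}, these two events have measure at most $Ce^{-c\sqrt D}$. Hence $\PP_v(|y'(t_0)|<r/4)\le Ce^{-c\sqrt D}$. Lemma \ref{speed} transfers this bound to every $t\in I$, with the radius $r/8$.
\end{proof}

\subsection{Iteration over the layers}
Let $\omega(t)$ be an equidistributed moving support. Decrease $r\leq1$, and let $\mathcal P(t)$ be the set of points $p$ of a fine grid such that $p+\B_r\subset\omega(t)$ up to a null set. Then $\mathcal P(t)$ depends measurably on $t$ and meets every ball of radius $R$. We set $\omega_\rho(t)=\mathcal P(t)+\B_\rho$.

\begin{prop}\label{equi}
There are $k,\tau_0>0$, depending only on $q,r,R$, such that for every interval $I$ of length $\tau\le\tau_0$ and every $u\in L^2(\R^n)$,
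\begin{equation}\label{unitary}
\|u\|^2\le e^{\tau^{-k}}\int_I\|U(t)u\|^2_{\omega_{r/2}(t)+\B''_{\tau^{-k}}}\,dt.
\end{equation}
\end{prop}

\begin{proof}
We may take $I=[0,\tau]$. By Lemma \ref{loc} with $\varepsilon=r/4$, it suffices to rule out that $w=W(z)v$, with $v$ $K$-localized, satisfies
\begin{equation}\label{absurd}
\int_0^\tau\PP_w\big(x(t)\in\omega_{r/4}(t)+\B''_{\tau^{-k}}\big)dt<2e^{-\tau^{-k}}.
\end{equation}
For each $t$, some point of $\mathcal P(t)$ lies in $x(t,z)+\B_R$. Cover $\B_R$ by finitely many balls of radius $r/16$. By the pigeonhole principle, one of their centers $x_0$ satisfies
$$x(t,z)+x_0+\B_{3r/16}\subset\omega_{r/4}(t)$$
on a set of times of measure at least $\delta\tau$, where $\delta=\delta(n,r,R)>0$. Replace $z$ by $z+(x_0,0)$ and $v$ by $W(-x_0,0)v$. This increases $K$ by a bounded amount. For small $\tau$, we then have $x(t,z)+\B_{r/8}\subset\omega_{r/4}(t)$ at the same times. Using \eqref{absurd}, and \eqref{tails} for $x''(t)$, we obtain
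$$\PP_v(|x'(t)|<r/8)\le e^{-\tau^{-k/3}}$$
on a set of times of measure at least $\delta\tau/2$.

Now suppose that, for the family $Y=(y,y')$ of some layer, $\PP_v(|Y(t)|<r_1)\le e^{-\tau^{-a}}$ on a set of times of measure at least $\delta_1\tau$. Let $\kappa$ be given by Proposition \ref{onelayer} for $r_1$ and $\delta_1/2$. Assume that $a\ge\kappa$, and set $D=\tau^{-a/\kappa}$. Cut $[0,\tau]$ into intervals of length between $\frac12D^{-5}$ and $D^{-5}$. Those in which our set has density at least $\delta_1/2$ have total length at least $\delta_1\tau/2$. On all of them,
$$\PP_v(|y'(t)|<r_1/8)\le e^{-\tau^{-a/(3\kappa)}}.$$
Up to a change of basis, this is the same property for the next layer.

The successive radii, densities and exponents $\kappa$ do not depend on $k$. So for $k$ large we can run through all the layers. Since $N_n=\{0\}$, we end with $1\le e^{-\tau^{-a}}$ for some $a>0$, which is absurd.
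\end{proof}

\section{Null-controllability of quadratic equations}\label{secnull}

\subsection{Two effects of the dissipation}
We compare the semigroup with the unitary group through the contractions
$$V(t)=U(-t)e^{-tq^w},\qquad t\ge0.$$

\begin{lem}\label{gaffney}
The operator $V(t)$ commutes with $W(X)$ for every $X\in S$. Moreover, for every open set $A$, every $D>0$ and $0<t\le1$,
$$\|V(t)f\|_{A+\B''_D}\le\|f\|_{A+\B''_{2D}}+e^{-cD^2/t}\|f\|.$$
\end{lem}

\begin{proof}
Write $\Reelle q=\sum_i\ell_i^2$. The forms $\ell_i(t)$ vanish on $S$, so their $\xi$-gradients $b_i(t)$ belong to $N^\perp$. For a Schwartz function $f$, the function $g(t)=V(t)f$ solves
$$\partial_tg=-\sum_i(\ell_i(t)^w)^2g.$$
This dissipative equation has unique solutions and is invariant under $W(X)$ for $X\in S$. This gives the first statement.

Let $\varphi$ be bounded, measurable, and $\alpha$-Lipschitz in $x''$. Integrating by parts in $x''$, we find
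$$\frac d{dt}\|e^\varphi g\|^2=2\sum_i\Big(\|(b_i\cdot\nabla\varphi)e^\varphi g\|^2-\|\ell_i(t)^we^\varphi g\|^2\Big)\le C\alpha^2\|e^\varphi g\|^2.$$
By density, $\|e^\varphi V(t)f\|\le e^{C\alpha^2t}\|e^\varphi f\|$ for all $f\in L^2$. Take $\varphi=-\alpha\min(\mathrm{dist},D)$, where $\mathrm{dist}(x)$ is the distance from $x$ to $A+\B''_D$ inside $x+N^\perp$. Apply the bound to the part of $f$ outside $A+\B''_{2D}$, and optimize in $\alpha$.
\end{proof}

\begin{lem}\label{remez}
Let $A$ be open and $\omega$ measurable. Assume that, for every $x\in A$, the set $\{p\in\B''_R:x+p\in\omega\}$ has measure at least $\gamma$ in $N^\perp$. There is $C=C(q,R,\gamma)$ such that, for $f=e^{-tq^w}u$, $0<t<t_0$, $D\ge1$ and $j\ge1$,
$$\|f\|_{A+\B''_D}\le(CD)^{j+n}\Big(\|f\|_\omega+t^{-(k_0+\frac12)j}j^{-\frac j2}\|u\|\Big).$$
If $N^\perp=\{0\}$, the assumption means that $A\subset\omega$, and the estimate is trivial.
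\end{lem}

\begin{proof}
The $\xi$-gradients of the forms vanishing on $S$ fill $N^\perp$, since their common orthogonal is $N$. We can therefore choose forms $L_p=\langle p,\xi\rangle+\langle Mp,x\rangle$ vanishing on $S$ and depending linearly on $p\in N^\perp$. They satisfy $|e^{iL_p^w}f(x)|=|f(x+p)|$. Write
$$e^{iL_p^w}f(x)=P_x(p)+R_x(p),\qquad P_x(p)=\sum_{l<j}\frac{(iL_p^w)^lf(x)}{l!}.$$
By Taylor's formula and \eqref{smoothing},
$$\|R_\cdot(p)\|_{L^2(\R^n)}\le\frac{\|(L_p^w)^jf\|}{j!}\le(C|p|)^j\,t^{-(k_0+\frac12)j}j^{-\frac j2}\|u\|.$$
For $x\in A_1=A+\B''_1$, the set $E_x=\{p\in\B''_{R+1}:x+p\in\omega\}$ has measure at least $\gamma$. The Remez inequality \cite{BG} gives, for every polynomial $P$ of degree less than $j$,
$$\sup_{\B''_{D+1}}|P|\le(CD)^j\|P\|_{L^2(E_x)}.$$
We apply it to $P_x$ and obtain
$$\int_{\B''_{D+1}}|f(x+p)|^2dp\le(CD)^{2j+n}\Big(\int_{E_x}|f(x+p)|^2dp+\int_{\B''_{R+1}}|R_x|^2\Big)+2\int_{\B''_{D+1}}|R_x|^2.$$
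Now integrate over $x\in A_1$. The left-hand side is then at least $c\|f\|^2_{A+\B''_D}$, and the first double integral on the right is at most $C\|f\|_\omega^2$.
\end{proof}

\subsection{Proofs of the positive results}
Let $u(t)=e^{-tq^w}u_0$. In each case we find $\kappa,C_1,C_2,T_0>0$ such that, for $T\le T_0$,
\begin{equation}\label{step}
\|u(T)\|^2\le e^{C_1\Lambda}\int_0^T\|u(t)\|^2_{\omega(t)}dt+e^{-\Lambda}\|u_0\|^2,\qquad\Lambda=C_2T^{-\kappa}.
\end{equation}
The constants are unchanged when the support is translated in time.

\smallskip\noindent\textbf{1.}
We check that \eqref{step} implies \eqref{obs}. It is enough to treat $T\le T_0$. Define $\theta\in(0,1)$ by $\theta^{-\kappa}=1+1/C_1$, and set $T_j=\theta^jT$ and $\Lambda_j=C_2(T_j-T_{j+1})^{-\kappa}$. Then \eqref{step} on $[T_{j+1},T_j]$ reads
$$e^{-C_1\Lambda_j}\|u(T_j)\|^2-e^{-C_1\Lambda_{j+1}}\|u(T_{j+1})\|^2\le\int_{T_{j+1}}^{T_j}\|u(t)\|^2_{\omega(t)}dt.$$
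Summing over $j\ge0$ gives \eqref{obs}.

\smallskip\noindent\textbf{2.}
Suppose that $N=\{0\}$ and that the support is thick. Take $\kappa=2k_0+1$ and $C_2$ large. For $t\in[T/2,T]$, Lemma \ref{remez} with $A=\R^n$, $D=1$ and $j=\lceil\Lambda\rceil$ gives
$$\|u(T)\|\le\|u(t)\|\le e^{C\Lambda}\|u(t)\|_{\omega(t)}+e^{-\Lambda}\|u_0\|.$$
Squaring and averaging over $t$ yields \eqref{step}. This proves the first statement of Theorem \ref{T3}.

\smallskip\noindent\textbf{3.}
In the setting of Theorem \ref{T2}, the estimate \eqref{unitary} holds by Proposition \ref{equi}. We check that it also holds in the setting of Theorem \ref{T1}.

A periodic open set contains $\omega_r=x_0+\mathcal L+\B_r$ for some lattice $\mathcal L$. Let $\mathcal L'$ be the orthogonal projection of $\mathcal L$ on $N$. The set
$$\Sigma=\big\{x:x'\in x_0'+\overline{\mathcal L'}+\overline{\B_{r/4}}\big\}$$
is closed, invariant under $\mathcal L$, and covered by the increasing open sets $\omega_{r/2}+\B''_D$. By compactness modulo $\mathcal L$, it is contained in one of them. The group $\mathcal L'$ contains a basis of $N$. Proposition \ref{periodic}, applied with the dual basis, now gives \eqref{unitary}.

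\smallskip\noindent\textbf{4.}
It remains to deduce \eqref{step} from \eqref{unitary}, where we may assume $k\ge1$. Let $\|u_0\|=1$ and set
$$\delta=\frac1{8k},\quad\kappa=\frac{4k_0+2}\delta,\quad\Lambda=T^{-\kappa},\quad\tau=\Lambda^{-2\delta},\quad D=C_3\sqrt{\Lambda\tau}=C_3\Lambda^{\frac12-\delta}.$$
For small $T$, we have $\tau\le T/2$ and $\tau^{-k}=\Lambda^{1/4}\le D$. We apply \eqref{unitary} on $[T-\tau,T]$ to $w=U(-T)u(T)$. Since $U(t)w=V(T-t)u(t)$, Lemma \ref{gaffney} gives, for $C_3$ large,
$$\|u(T)\|^2\le e^{\Lambda^{1/4}}\int_{T-\tau}^T\Big(\|u(t)\|_{\omega_{r/2}(t)+\B''_{2D}}+e^{-\Lambda}\Big)^2dt.$$
Next we use Lemma \ref{remez} with $A=\omega_{r/2}(t)$, the radius $2D$, and $j=\lceil8\Lambda/(\delta\log\Lambda)\rceil$. We have $(2CD)^{j+n}\le e^{C'\Lambda}$. Since $T^{-(k_0+1/2)}=\Lambda^{\delta/4}$, we also have, for small $T$ and $t\ge T/2$,
$$2CD\,t^{-(k_0+\frac12)}j^{-\frac12}\le C'\Lambda^{-3\delta/4}\sqrt{\log\Lambda}\le\Lambda^{-\delta/2}.$$
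The error term of Lemma \ref{remez} is therefore at most $(2CD)^ne^{-4\Lambda}\le e^{-\Lambda}$, and
$$\|u(t)\|_{\omega_{r/2}(t)+\B''_{2D}}\le e^{C'\Lambda}\|u(t)\|_{\omega(t)}+e^{-\Lambda}.$$
This proves \eqref{step}, and with it the positive statements of Theorems \ref{T1} and \ref{T2}.

\subsection{Proofs of the negative results}
Suppose that \eqref{C1} fails at $\xi\ne0$, and let $T>0$. By Lemma \ref{algebra}, the forms $\ell_\xi(t)$ commute. A basis $Y$ of their span is a commuting family with independent components, so its joint spectrum is the whole space. Choose $u\ne0$ in the range of $\mathbf 1_{\B_\varepsilon}(Y^w)$, with $\varepsilon$ so small that
$$\PP_u(|\ell_\xi(t)|>1/4)=0,\qquad0\le t\le T.$$
Since $\Phi_{-t}X_\xi\in S$, \eqref{bracket} and Lemma \ref{gaffney} show that $V(t)$ commutes with all bounded functions of $\ell_\xi(t)^w$. Hence $e^{-tq^w}u=U(t)V(t)u$ is supported in $\{|\langle\xi,x\rangle|\le1/4\}$ for $0\le t\le T$. It vanishes on the periodic open set
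$$\{x:\operatorname{dist}(\langle\xi,x\rangle,\Z)>1/4\},$$
which does not depend on $T$. But $e^{-Tq^w}u\ne0$ by injectivity, so observability fails. Applying this to $\overline q$ completes the proofs of Theorems \ref{T1} and \ref{T2}.

If $q(0,\cdot)$ is real, then $G$ preserves $\{x=0\}$. For $\xi\in N$, all the vectors $G^jX_\xi$ then lie in $S\cap\{x=0\}$, where $q$ vanishes. So \eqref{C1} implies $N=\{0\}$. The converse is clear, and Theorem \ref{T3} follows. \qed

\begin{ex}\label{cone}
Let $n=3$ and $q=i(\xi_1^2+\xi_2^2-\xi_3^2+x_1\xi_2-x_2\xi_1)$. Here
$$\sigma(X_\xi,\Phi_tX_\xi)=2t\big((\xi_1^2+\xi_2^2)\cos t-\xi_3^2\big),$$
so \eqref{C1} holds, and every periodic open set is a control set. We show that the equidistributed set
$$\omega=\big\{\big|(x_1^2+x_2^2)^{1/2}-x_3\big|>1\big\}$$
is not one. The rotation term commutes with the rest of $q^w$ and preserves $\omega$, so it can be dropped. Take $0\ne f\in C_c^\infty(-\frac12,\frac12)$ and set
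$$u_L(t,x)=L^{-1/2}f(x_1-x_3)\,f\Big(\frac{x_1+x_3-L^2}L\Big)\,\big(e^{-itD_{x_2}^2}f\big)(x_2).$$
Its $L^2$ norm is a positive constant, and it solves the remaining equation up to an error $O(1/L)$ in $L^2$. For large $L$, its support meets $\omega$ only where $|x_2|\ge cL$. Thus $\|u_L(t)\|_\omega\to0$ uniformly on $[0,T]$, and observability fails for every $T$. Taking complex conjugates gives the same conclusion for $\overline q$.
\end{ex}

\section{Application to Ornstein--Uhlenbeck operators with complex coefficients}\label{secOU}

Consider
$$P=\tfrac12\Tr\big((Q_1+iQ_2)\nabla_x^2\big)-\tfrac12\langle Rx,x\rangle+\langle Bx,\nabla_x\rangle.$$
Here $Q_1$ and $Q_2$ are real symmetric positive semidefinite matrices, $B$ is a real matrix, and $R$ is complex symmetric with $\Reelle R\ge0$. The case of real coefficients was studied in \cite[Section 5]{A}, under additional conditions relating $R$ and $B$.

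\begin{thm}
Let $Q=Q_1+Q_2$. The following assertions are equivalent.
\begin{enumerate}
\item The Kalman condition $\Rank[Q,BQ,\dots,B^{n-1}Q]=n$ holds.
\item The equation $\partial_tf-Pf=\mathbf 1_\omega h$ is null-controllable from every periodic open set in every time.
\item It is null-controllable from every equidistributed moving support in every time.
\end{enumerate}
If $Q_2=0$, they are also equivalent to null-controllability from every thick moving support in every time.
\end{thm}

\begin{proof}
We have $P=-q^w-\frac12\Tr B$, where
$$q=\tfrac12\langle(Q_1+iQ_2)\xi,\xi\rangle+\tfrac12\langle Rx,x\rangle-i\langle Bx,\xi\rangle.$$
The constant $\frac12\Tr B$ has no effect on controllability. Since $Q_1,Q_2\ge0$, the equality $q(0,\xi)=0$ is equivalent to $Q\xi=0$, and also to $Q_1\xi=Q_2\xi=0$. So \eqref{C2} holds. Moreover $2G(0,\xi)=(0,B^T\xi)$ when $q(0,\xi)=0$. By induction on $j$, \eqref{C1} fails at $\xi$ if and only if $Q(B^T)^j\xi=0$ for all $j$. Thus \eqref{C1} is the Kalman condition, and Theorems \ref{T1}, \ref{T2} and \ref{T3} apply.
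\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{ode}}
The function $f$ solves a fixed linear equation of order $2n+1$ with constant coefficients, by the Cayley--Hamilton theorem. After rescaling $J$ to $[0,1]$, this equation becomes
$$g^{(2n+1)}+\tau c_1g^{(2n)}+\dots+\tau^{2n}c_{2n}g'=0.$$
As $\tau\to0$, its fundamental system at $0$ converges in $C^{2n}([0,1])$ to a basis of the polynomials of degree at most $2n$. On these polynomials, the $C^{2n}$ norm is equivalent to the maximum over $2n+1$ equally spaced points. The equivalence persists, uniformly, for small $\tau$. \qed

\subsection{Proof of Lemma \ref{gauss}}
Let $\mathcal K$ be the closed symmetric convex hull of $\mathcal F\cup\{\|\ell\|\le h/M\}$. Brackets are bounded by $h$ on $\mathcal K\times\mathcal K$. By John's theorem, there is a Euclidean norm $g$ with $\mathcal K\subset\{g\le1\}\subset\sqrt{2n}\,\mathcal K$. Hence
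$$|\{\ell,\ell'\}|\le2nh\,g(\ell)g(\ell').$$
By Williamson's theorem, there is a symplectic basis $(e_j,f_j)$ of linear forms in which
$$g\Big(\sum_ja_je_j+b_jf_j\Big)^2=\sum_j\lambda_j(a_j^2+b_j^2).$$
Taking $\ell=e_j$ and $\ell'=f_j$ gives $2nh\lambda_j\ge1$. The standard Gaussian of this basis has covariance $\frac12\sum_j(a_j^2+b_j^2)\le nhg^2$. Finally, $g\le1$ on $\mathcal F$, and $g(\ell)\le M\|\ell\|/h$ for all $\ell$. \qed

\end{document}
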